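# Fidelity decay under arbitrary time-dependent perturbations and parametric level correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper starts from the exact expression of Gorin and López Vázquez [arXiv:1211.3838] for the fidelity amplitude of a chaotic system under a constant perturbation. We solve the problem for perturbations with arbitrary time dependence, in the circular orthogonal and unitary ensembles. The perturbation may be local or global, may absorb, and need not commute with itself at different times. We prove an exact formula at finite matrix size and obtain its limit on the scale of the Heisenberg time. There the chaotic system is replaced by a driven system of two levels (orthogonal case) or one level (unitary case). In the unitary case, modulated global perturbations and point scatterers lead to elementary double integrals, and sharp bounds follow for modulations of zero mean. Finally, we extend the relation between fidelity and parametric level correlations to this setting, and recover the known formula for constant perturbations.

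## 1. Introduction

Random matrix theory gives quantitative predictions for the decay of fidelity in chaotic systems (see [1] for a review). The linear response theory was set up in [2]. Stöckmann and Schäfer [3] then obtained the exact fidelity amplitude for a global perturbation by supersymmetry. Gorin and López Vázquez [4], building on [5, 6], extended this to a perturbation with arbitrary eigenvalues. They also generalized the relation to parametric level correlations found by Kohler et al. [7]. Further exact results cover symmetry breaking perturbations and regular spectra [8]. Erdős, Henheik and Kolupaiev [9] proved golden rule decay for deformed Wigner matrices, at times far below the Heisenberg time.

The exact formulas just mentioned require the perturbation to stay constant during the evolution. Even the moving scatterer of [4] is displaced between two experiments, and is at rest in each. Driven random matrices have been studied by loop expansions of the Keldysh sigma model [10] and by approximations for fast or weak driving [11]. To our knowledge, no exact expression for the fidelity amplitude under a general drive is available at times comparable to the Heisenberg time.

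This paper has two aims. The first is to obtain such an expression. We work with quantum maps and allow a different perturbation at every step. The result holds before and after the Heisenberg time, and involves no expansion in the strength or the speed of the drive. The second aim is to prove the relation to parametric level correlations at finite matrix size, for time-dependent and non-Hermitian perturbations. The non-Hermitian extension was proposed as a problem in [4].

Section 2 derives the formula at finite size, and Section 3 proves the limit formula, which is the main result. Section 4 evaluates it for global and local perturbations. Section 5 treats parametric level correlations and recovers the formula of [4]. Section 6 concludes.

## 2. Few-level approach to fidelity

We first average over the eigenphases and then over the eigenvectors. Both steps are exact.

### 2.1. Fidelity

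Let $U$ be an $N\times N$ matrix from the circular orthogonal ensemble (COE, $\beta=1$) or the circular unitary ensemble (CUE, $\beta=2$). Step $k$ of the perturbed evolution is $A_kU$, where $A_1,\dots,A_n$ are arbitrary complex matrices. For $\beta=1$ we assume throughout that $N$ is even and that the $A_k$ are symmetric. The fidelity amplitude, averaged over $U$ and over a random initial state, is

$$f_N=\frac1N\,\mathbb E\operatorname{tr}\big(U^{-n}A_nU\cdots A_2U\,A_1U\big).\tag{1}$$

The Heisenberg time is $N$ steps, so we put $\tau=n/N$ and

$$T(s)=T_k=1-A_k\qquad\text{for }(k-1)/N<s\le k/N .\tag{2}$$

The eigenvalues of $T$ correspond to the effective transmission coefficients of [4].

The eigenvectors $\varphi_0,\dots,\varphi_{N-1}$ of $U$ form a Haar distributed orthogonal or unitary matrix, independent of the exchangeable eigenphases $\theta_i$. Taking the trace in this basis gives

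$$f_N=\mathbb E\,\varphi_0^\dagger A_n\tilde UA_{n-1}\cdots\tilde UA_1\varphi_0,\qquad \tilde U=\varphi_0\varphi_0^\dagger+\sum_{i=1}^{N-1}z_i\varphi_i\varphi_i^\dagger ,\tag{3}$$

with $z_i=e^{i(\theta_i-\theta_0)}$. Only a few levels will be kept explicitly: $\mathcal L=\{0,1\}$ for $\beta=1$, and $\mathcal L=\{0\}$ for $\beta=2$. We write $d=N-|\mathcal L|$.

### 2.2. Average over the eigenphases

Let $F$ be a polynomial in the power sums $p_\ell=\sum_{i\ge1}z_i^\ell$, $\ell\ge1$, and let $[x^uy^v]$ extract a coefficient. We show that

$$\mathbb E F=\sum_{u\ge0}\sum_{v=0}^{d}h_N(u,v)\,[x^uy^v]\,F\Big|_{p_\ell=(2-\beta)x^\ell-(2/\beta)y^\ell}.\tag{4}$$

Here $h_N=1-v/N$ for $\beta=2$. For $\beta=1$,

$$h_N(u,v)=1-\frac vN-\frac{u+v/2}{N}\sum_{k=\max(m,\,u+v-m)}^{u+m}\frac1k ,\qquad m=\frac{N-1}2,\tag{5}$$

where $k$ runs over half-integers. We set $h_N=0$ for $v>d$. The case $\beta=2$ is a form of the known cumulant formula for CUE traces [12].

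It suffices to treat $F=\exp\sum_\ell\xi_\ell p_\ell$ as a formal series in the $\xi_\ell$. Put

$$w(z)=\exp\sum_\ell\xi_\ell z^\ell=\sum_{u\ge0}w_uz^u,\qquad 1/w(z)=\sum_{v\ge0}\tilde w_vz^v .$$

The substitution in (4) turns $F$ into $w(x)^{2-\beta}w(y)^{-2/\beta}$. Let $\Omega[w]=\mathbb E\prod_{i=0}^{N-1}w(e^{i\theta_i})$, and let $\Omega_L$ be the derivative of $\Omega[(1+\epsilon z^{-L})w]$ at $\epsilon=0$. By rotation invariance, only the part of $\prod_iw(e^{i\theta_i})$ of degree $L$ contributes to $\Omega_L$. Multiplying that part by $e^{-iL\theta_0}$ evaluates it at $(1,z_1,\dots,z_{N-1})$. Hence

$$\sum_{L\ge0}\Omega_L=N\,w(1)\,\mathbb EF .\tag{6}$$

For $\beta=2$, $\Omega[w]$ is the Toeplitz determinant $\det(w_{j-k})$. This matrix is unitriangular, with inverse $(\tilde w_{j-k})$. Therefore $\Omega_L=\sum_{v=0}^{N-1}(N-v)\tilde w_vw_{L-v}$, and (6) gives (4).

For $\beta=1$, let $e_j=e^{ij\theta}$. By de Bruijn's formula [13], $\Omega[w]$ is proportional to the Pfaffian of $\langle we_j,we_k\rangle$, with half-integers $|j|,|k|\le m$. The skew form is a multiple of $\iint_{[0,2\pi]^2}\operatorname{sgn}(\theta'-\theta)f(\theta)g(\theta')$. For all half-integers, direct integration gives

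$$\langle e_j,e_k\rangle=\delta_{j+k,0}/j$$

after normalization. We make the unitriangular change of basis from $we_j$ to

$$\psi_j=w\sum_{v=0}^{m-j}\tilde w_v\,e_{j+v}.$$

The difference $\psi_j-e_j$ contains only modes above $m$. These pair only with modes below $-m$, which do not occur. Thus $\langle\psi_j,\psi_k\rangle=\delta_{j+k,0}/j$ and $\Omega[w]=1$. The rule $\delta\ln\operatorname{Pf}M=\frac12\operatorname{tr}M^{-1}\delta M$ then gives

$$\Omega_L=\sum_{|j|\le m}j\,\langle\psi_j,e_{-L}\psi_{-j}\rangle .$$

We expand $\psi_j$ in terms $w_u\tilde w_{v_1}$ and $\psi_{-j}$ in terms $w_{u'}\tilde w_{v_2}$. The pairing requires $u+u'+v_1+v_2=L$, so the sum over $L$ frees $u'$ and produces the factor $w(1)$. With $k=j+v_1$ and $v=v_1+v_2$, equation (6) becomes

$$\mathbb EF=\frac1N\sum_{u,v_1,v_2}w_u\tilde w_{v_1}\tilde w_{v_2}\sum_{k=v-m}^{m}\frac{k-v_1}{k+u}.\tag{7}$$

By symmetry in $v_1,v_2$, we may replace $v_1$ by $v/2$ in the numerator. The inner sum then vanishes for $v\ge N-1$. For $v\le N-2$ it equals

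$$N-v-(u+v/2)\sum_{k=u+v-m}^{u+m}\frac1k .$$

This differs from $Nh_N$ by a term $(u+v/2)\,c(u+v)$, where $c(L)=0$ for $L\ge N-1$. Such a term does not contribute to (4), because $(x\partial_x+\frac12y\partial_y)\,w(x)w(y)^{-2}$ vanishes at $x=y$. This proves (4).

### 2.3. Average over the eigenvectors

Equation (4) asks for invariant polynomials at the negative value $p_\ell=-2/\beta$. This substitution plays the role of the anticommuting variables in the supersymmetry method [6, 14]. It is expressed by the mixed discriminant

$$\Delta(X_1,\dots,X_q)=\partial_{\zeta_1}\cdots\partial_{\zeta_q}\det\Big(1+\sum_i\zeta_iX_i\Big)\Big|_{\zeta=0}=\sum_{\sigma\in S_q}\operatorname{sgn}\sigma\prod_{\text{cycles }(i_1\dots i_l)}\operatorname{tr}X_{i_1}\cdots X_{i_l}.\tag{8}$$

For $d\times d$ matrices, appending the identity as a further argument multiplies $\Delta$ by $d-q$. We write $(d)_q=d(d-1)\cdots(d-q+1)$. We also write $X^\sharp=X+X^T$ for $\beta=1$, and $X^\sharp=X$ for $\beta=2$.

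Let $Z$ be a $d\times d$ matrix, and consider a product of $j$ chains,

$$\prod_{i=1}^j\operatorname{tr}\big(X_iZY_{i,1}Z\cdots Y_{i,v_i-1}Z\big),\qquad v=\sum_iv_i\le d.\tag{9}$$

For $\beta=1$, $Z$ and the $Y_{i,k}$ are symmetric. Average (9) over orthogonal or unitary conjugations of $Z$. Since $v\le d$, the result is a unique polynomial in the traces $\operatorname{tr}Z^\ell$. We show that its value at $\operatorname{tr}Z^\ell=-2/\beta$ is

$$(-1)^j\,\Delta\big(X_1^\sharp,\dots,X_j^\sharp,(Y_{i,k})\big)/(d)_v .\tag{10}$$

For $\beta=2$, define a linear functional on polynomials of degree $v$ by

$$\mathcal E(Z_{a_1b_1}\cdots Z_{a_vb_v})=(-1)^v\det[\delta_{a_kb_l}]_{k,l=1}^v/(d)_v .$$

For $\beta=1$, sum the right-hand side over all $2^v$ interchanges $a_k\leftrightarrow b_k$. In both cases $\mathcal E$ is invariant under conjugation.

For $\beta=2$, equation (8) gives $\mathcal E\prod_k\operatorname{tr}(M_kZ)=(-1)^v\Delta(M_1,\dots,M_v)/(d)_v$. The product (9) arises from such a product by permuting the indices $b_k$ with a permutation of $j$ cycles. This multiplies the determinant by $(-1)^{v-j}$, so $\mathcal E$ maps (9) to (10).

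For $\beta=1$, suppose that exactly one of the two factors $Z$ adjacent to some $Y_{i,k}$ is interchanged. The symmetric matrix $Y_{i,k}$ is then contracted with two rows, or two columns, of the determinant, and the term vanishes. So each chain is either unchanged or reversed as a whole. Reversal replaces $X_i$ by $X_i^T$, and again $\mathcal E$ maps (9) to (10).

Finally, take all $X_i$ and $Y_{i,k}$ equal to the identity. Then $\mathcal E$ maps any product of $j$ traces to $(-2/\beta)^j$. By invariance, $\mathcal E$ is therefore the average followed by the substitution, as claimed.

### 2.4. Connection to fidelity

Let $Q$ project onto the complement of the vectors $\varphi_a$, $a\in\mathcal L$. In (3) we write

$$\tilde U=\varphi_0\varphi_0^\dagger+(2-\beta)\,z_1\varphi_1\varphi_1^\dagger+Z,\qquad Z=Q\tilde UQ,$$

and multiply out. The terms are labelled by paths $c_0,\dots,c_n\in\mathcal L\cup\{*\}$ with $c_0=c_n=0$. The label $c_k$ records the choice made between $A_k$ and $A_{k+1}$, and $*$ stands for $Z$.

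Let $u$ count the labels $1$ and $v$ the labels $*$. Suppose that the latter form $j$ maximal runs. Run $i$ is entered from level $a_i$ by $A_{k_i}$, and is left towards level $b_i$ by $A_{l_i}$. It is a chain of the form (9), with links $QA_kQ$ and

$$X_i=QA_{k_i}\varphi_{a_i}\varphi_{b_i}^\dagger A_{l_i}Q=QT_{k_i}\varphi_{a_i}\varphi_{b_i}^\dagger T_{l_i}Q .$$

After the eigenvector average, (3) is a symmetric polynomial in the $z_i$, so (4) applies. The coefficient $[x^uy^v]$ collects the paths with these values of $u$ and $v$, evaluated at $\operatorname{tr}Z^\ell=-2/\beta$. Given the $\varphi_a$, $a\in\mathcal L$, the eigenvectors of $Z$ are Haar distributed in the range of $Q$. Thus (10) gives

$$f_N=\sum_{c:\ v\le d}\frac{(-1)^jh_N(u,v)}{(d)_v}\;\mathbb E\Big[\Delta\big(X_1^\sharp,\dots,X_j^\sharp,(QA_kQ)_{c_{k-1}=c_k=*}\big)\prod_{c_{k-1},c_k\in\mathcal L}\varphi_{c_k}^\dagger A_k\varphi_{c_{k-1}}\Big].\tag{11}$$

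This is our first result. It holds for every $n$ and all matrices $A_k$ admitted in Section 2.1. The remaining average is over one or two orthonormal vectors.

## 3. Heisenberg time regime

We now let $N\to\infty$ with $\tau$ bounded. Write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\|Y\|_*=|\operatorname{tr}Y|+\|Y\|_2$. For arbitrary fixed $C_0$ and $\tau_*$, we assume

$$\|A_k\|\le1,\qquad\|T_k\|_*\le C_0,\qquad\tau\le\tau_* .\tag{12}$$

This includes unitary and absorbing perturbations of finite rank, global perturbations, and their mixtures. No regularity in time is assumed.

The limit of the weight is $h(u,v)=(1-v)_+$ for $\beta=2$. For $\beta=1$ it is

$$h(u,v)=1-v-\Big(u+\frac v2\Big)\ln\frac{1+2u}{\max(1,\,2u+2v-1)}\qquad(v\le1),\tag{13}$$

and $h=0$ for $v\ge1$. On $0\le u\le\tau_*$ we use its cosine series,

$$h(u,v)=\sum_{p\in\mathbb Z}\hat h_p(v)e^{-i\omega_pu},\qquad\omega_p=\pi p/\tau_* .$$

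For $\beta=2$ only $p=0$ occurs.

Let $G=(g_a)_{a\in\mathcal L}$ be an $N\times|\mathcal L|$ matrix of independent standard Gaussians, real for $\beta=1$ and complex for $\beta=2$. Define the $|\mathcal L|\times|\mathcal L|$ propagator

$$\partial_t\,\mathcal U_\omega(t,s)=-\big(G^\dagger T(t)G+i\omega B\big)\,\mathcal U_\omega(t,s),\qquad\mathcal U_\omega(s,s)=1,\tag{14}$$

where $B=\operatorname{diag}(0,1)$ for $\beta=1$ and $B=0$ for $\beta=2$. It is a contraction, since $T+T^\dagger\ge0$.

Let $\int_{(j)}$ denote integration over $0<s_1<t_1<\dots<s_j<t_j<\tau$, and let $I=\bigcup_i(s_i,t_i)$, of total length $|I|$. With $t_0=0$, $s_{j+1}=\tau$ and $b_0=a_{j+1}=0$, put

$$\mathcal F[T]=\sum_{j\ge0}(-1)^j\!\int_{(j)}\sum_p\hat h_p(|I|)\sum_{a,b\in\mathcal L^j}\mathbb E\bigg[\prod_{i=0}^j\mathcal U_{\omega_p}(s_{i+1},t_i)_{a_{i+1}b_i}\;\partial_{\zeta_1}\!\cdots\partial_{\zeta_j}\det\Big(1-\!\int_IT+\sum_{i=1}^j\zeta_i\Xi_i\Big)\Big|_{\zeta=0}\bigg],\tag{15}$$

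where $\Xi_i=\big(T(s_i)g_{a_i}g_{b_i}^\dagger T(t_i)\big)^\sharp$.

**The main result is that the series (15) converges absolutely, and that**

$$\lim_{N\to\infty}\ \sup\big|f_N-\mathcal F[T]\big|=0,\tag{16}$$

**where the supremum is over all $n$ and $A_1,\dots,A_n$ satisfying (12).**

The proof has two steps. Constants $C$ depend only on $C_0$ and $\tau_*$.

### 3.1. Step one

We expand (11) and (15) into series with a common summable bound.

In (11), write $QA_kQ=Q-QT_kQ$ and expand. Each argument $Q$ can be removed by the rule following (8). A term with $q$ insertions, at steps $n_1<\dots<n_q$ inside the runs, then contains

$$(-1)^q\,\Delta(X_1^\sharp,\dots,X_j^\sharp,QT_{n_1}Q,\dots,QT_{n_q}Q)/(d)_{j+q}.$$

This defines $f_N=\sum_{j,q}f_N^{j,q}$. In (15), the differentiated determinant equals

$$\sum_q\frac{(-1)^q}{q!}\int_{I^q}\Delta\big(\Xi_1,\dots,\Xi_j,T(\sigma_1),\dots,T(\sigma_q)\big)\,d\sigma .$$

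This defines $\mathcal F=\sum_{j,q}\mathcal F^{j,q}$.

Consider first the weights. Interpolate $h_N(u,v)$ linearly in the variable $u/N\in[0,\tau_*]$, and let $\hat h_{N,p}(v)$ be its cosine coefficients. All denominators in (5) are at least $m$. The interpolant, like $h$, is therefore bounded and Lipschitz, uniformly in $N$ and $v$. Parseval's identity and the Cauchy–Schwarz inequality give, for both sets of coefficients,

$$\sum_p|\hat h_p|\le C,\qquad\sum_{|p|>P}|\hat h_p|\le CP^{-1/2}.\tag{17}$$

Insert this Fourier series in (11), and sum over the labels between the runs. With $\Phi=(\varphi_a)_{a\in\mathcal L}$, the result is a product of matrix elements of ordered products of $\Phi^\dagger A_k\Phi$ and $e^{-i\omega_pB/N}$. All these matrices are contractions, so the result has modulus at most one.

Next, $|1+z|^2\le e^{2\operatorname{Re}z+|z|^2}$ and Schur's inequality for the eigenvalues give

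$$|\det(1+Y)|\le\exp\big(\operatorname{Re}\operatorname{tr}Y+\tfrac12\|Y\|_2^2\big).$$

Cauchy's estimate on the circles $|\zeta_i|=l^{-1/2}/\|Y_i\|_*$ then yields

$$|\Delta(Y_1,\dots,Y_l)|\le(e^3l)^{l/2}\prod_i\|Y_i\|_* .\tag{18}$$

We also have $\|X_i^\sharp\|_*\le4\|T_{k_i}\varphi_{a_i}\|\,\|T_{l_i}^\dagger\varphi_{b_i}\|$. For a uniform unit vector $\varphi$ and a Gaussian vector $g$,

$$N^j\,\mathbb E\|T\varphi\|^{2j}\le\mathbb E\|Tg\|^{2j}\le(2j)^j\|T\|_2^{2j}.$$

By Hölder's inequality, $N^j\,\mathbb E\prod_i\|X_i^\sharp\|_*$ and $\mathbb E\prod_i\|\Xi_i\|_*$ are both at most $(Cj)^j$.

Finally, $(d)_l\ge(d/e)^l$ for $l\le d$, and there are at most $n^{2j+q}/((2j)!\,q!)$ choices of the steps. The powers of $N$ cancel, and

$$|f_N^{j,q}|,\ |\mathcal F^{j,q}|\ \le\ C^{1+j+q}\,\frac{(j+q)^{(j+q)/2}\,j^j}{(2j)!\,q!}.\tag{19}$$

After enlarging $C$, this is at most $C^{1+j+q}j^{-j/2}q^{-q/2}$, which is summable.

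### 3.2. Step two

By (17) and (19), it suffices to compare terms with fixed $j$, $q$ and $p$. For random quantities, $O(\cdot)$ now means a bound in every fixed moment norm, uniformly under (12).

We realize the orthonormal frame as $\Phi=N^{-1/2}GS$, with $S=(G^\dagger G/N)^{-1/2}=1+O(N^{-1/2})$. By (12), the quantities $G^\dagger T_kG$, $T_kG$ and $T_k^\dagger G$ are $O(1)$. Inserting $Q=1-\Phi\Phi^\dagger$, we find that

$$N\Phi^\dagger T_k\Phi-G^\dagger T_kG,\qquad\|QT_kQ-T_k\|_*,\qquad\|NX_i^\sharp-\Xi_i\|_*$$

are all $O(N^{-1/2})$. Here $s_i$ and $t_i$ lie in the time cells (2) of the steps $k_i$ and $l_i$.

The first estimate gives

$$e^{-i\omega_pB/N}\Phi^\dagger A_k\Phi=\exp\big[-(G^\dagger T_kG+i\omega_pB)/N\big]+O(N^{-3/2}).$$

Both matrices are contractions, so the errors add over the at most $\tau_*N$ steps. The ordered products of step one thus equal the propagators (14) up to $O(N^{-1/2})$.

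By the other two estimates, multilinearity and (18), $N^j$ times the discriminant in $f_N^{j,q}$ equals the discriminant in $\mathcal F^{j,q}$, up to $O(N^{-1/2})$.

Moreover $v/N=|I|+O(1/N)$, so that $\hat h_{N,p}(v)=\hat h_p(|I|)+O(1/N)$ by (5) and (13). The remaining prefactor is

$$N^{-j}/(d)_{j+q}=N^{-2j-q}\big(1+O(1/N)\big).$$

It turns the sum over the $2j+q$ steps into the time integrals. The only configurations missed have two times in the same cell, and their volume is $O(1/N)$. This proves (16).

## 4. Global and local perturbations

In the cases of most interest, the sum over $j$ in (15) terminates. We write $f=\lim f_N$.

### 4.1. Global perturbations

Let $A_k=e^{-iV(k/N)}$, where

$$V(s)=\sum_{\alpha=1}^R\lambda_\alpha(s)V_\alpha,\qquad\operatorname{tr}V_\alpha=0,\quad\operatorname{tr}V_\alpha V_{\alpha'}=\delta_{\alpha\alpha'},\quad\|V_\alpha\|\to0 .$$

The $V_\alpha$ are Hermitian, and real for $\beta=1$. The profiles $\lambda_\alpha$ are fixed, real, bounded and piecewise continuous. Put

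$$\Gamma(s,t)=\sum_\alpha\lambda_\alpha(s)\lambda_\alpha(t),\qquad\Gamma(I)=\iint_{I\times I}\Gamma,\qquad\gamma=\frac12\int_0^\tau\Gamma(s,s)\,ds .$$

We have $T=iV+V^2/2$, up to a remainder of vanishing trace norm. Any real linear combination of the entries of the matrices $G^\dagger V_\alpha G$ is a traceless Gaussian quadratic form of vanishing operator norm. Its cumulants beyond the second therefore vanish in the limit. Hence $G^\dagger V_\alpha G\to H_\alpha$ jointly in distribution, with independent $H_\alpha$. For $\beta=2$ these are standard normal numbers. For $\beta=1$ they are real symmetric $2\times2$ Gaussian matrices, with variance 2 on the diagonal and 1 off it.

With $H(s)=\sum_\alpha\lambda_\alpha(s)H_\alpha$, we obtain

$$G^\dagger T(s)G\to iH(s)+\tfrac12\Gamma(s,s),$$

$$g_b^\dagger T(t)\Big(1-\int_IT\Big)^{-1}T(s)g_a\to-\Gamma(s,t)\,\delta_{ab},$$

$$\ln\det\Big(1-\int_IT\Big)\to-\frac12\int_I\Gamma(s,s)\,ds+\frac12\Gamma(I).$$

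The second limit, and the term $\frac12\Gamma(s,s)$ in the first, come from quadratic forms whose variance tends to zero. The bounds of step one allow these limits to be taken inside (15). By (8), each term of the differentiated determinant contains $j$ factors of the second kind, whose signs cancel $(-1)^j$. Therefore

$$f=e^{-\gamma}\sum_{j=0}^{R|\mathcal L|}\int_{(j)}e^{\Gamma(I)/2}\sum_p\hat h_p(|I|)\sum_{a,b}\Delta(Y_1^\sharp,\dots,Y_j^\sharp)\;\mathbb E\prod_{i=0}^j\mathcal V_{\omega_p}(s_{i+1},t_i)_{a_{i+1}b_i}.\tag{20}$$

Here $\mathcal V_\omega$ is the unitary propagator of the Hamiltonian $H(t)+\omega B$, and

$$Y_i=\lambda(s_i)\lambda(t_i)^T\otimes|a_i\rangle\langle b_i| .$$

The sum terminates because the $Y_i$ have size $R|\mathcal L|$.

#### 4.1.1. Orthogonal case

For a single profile, (20) has three terms, each an average over a driven two-level system. The discriminants for $j=1$ and $j=2$ are $\prod_i\lambda(s_i)\lambda(t_i)$ times

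$$2\delta_{a_1b_1}\qquad\text{and}\qquad4\delta_{a_1b_1}\delta_{a_2b_2}-2\delta_{a_1a_2}\delta_{b_1b_2}-2\delta_{a_1b_2}\delta_{a_2b_1}.$$

As a check, (13) shows that $2h(0,s)-h(s,0)$ is the two-point form factor $b_2(s)$ of the orthogonal class. To second order in $\lambda$, equation (20) thus reads

$$f\simeq1-\gamma-\iint_{s<t}\Gamma(s,t)\,[2-b_2(t-s)]\,ds\,dt .$$

For constant $\Gamma$ this is the linear response result of [2].

#### 4.1.2. Unitary case

Now the propagators are phases. Their product averages to $e^{-\Gamma(I^c)/2}$, where $I^c=[0,\tau]\setminus I$. No random variable remains:

$$f=e^{-\gamma}\sum_{j=0}^R\int_{(j)}(1-|I|)_+\;e^{[\Gamma(I)-\Gamma(I^c)]/2}\,\det\big[\Gamma(s_i,t_k)\big]_{i,k=1}^j .\tag{21}$$

For a single profile, with $\Lambda=\int_0^\tau\lambda$, this becomes

$$f=e^{-\gamma-\Lambda^2/2}\bigg[1+\iint_{0<s<t<\tau}\lambda(s)\lambda(t)\,(1-t+s)_+\exp\Big(\Lambda\int_s^t\lambda\Big)\,ds\,dt\bigg].\tag{22}$$

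For constant $\lambda=\sqrt\varepsilon$, one integration by parts gives

$$f=\frac1\tau\int_0^{\min(\tau,1)}(1+\tau-2u)\,e^{-\varepsilon\tau(1+\tau-2u)/2}\,du,$$

which is the unitary result of [3].

#### 4.1.3. Modulations of zero mean

One may try to cancel a static error by modulating its sign so that $\Lambda=0$. With $\hat\lambda(\nu)=\int_0^\tau\lambda(s)e^{2\pi i\nu s}ds$, equation (22) then gives, at every strength,

$$f=e^{-\gamma}\bigg[1+\frac12\int|\hat\lambda(\nu)|^2\Big(\frac{\sin\pi\nu}{\pi\nu}\Big)^2d\nu\bigg].$$

Since $\gamma=\frac12\int|\hat\lambda|^2$, every such modulation obeys

$$e^{-\gamma}\le f\le(1+\gamma)\,e^{-\gamma}.\tag{23}$$

Both bounds are sharp. The rescaling $\lambda(s)\to\kappa^{1/2}\lambda(\kappa s)$, $\tau\to\tau/\kappa$ preserves $\gamma$. It approaches the lower bound as $\kappa\to\infty$ and the upper bound as $\kappa\to0$. The upper bound is the characteristic function of the level curvature distribution $2/[\pi(1+k^2)^2]$ of [15], as one expects for slow driving.

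For example, let $\lambda=\pm\sqrt\varepsilon$, with a single sign change at $\tau/2$. Then

$$f=e^{-\varepsilon\tau/2}\,[1+\varepsilon\chi(\tau)],\qquad\chi(\tau)=\begin{cases}\tau^3/12,&\tau\le1,\\ (\tau-1)/2+(2-\tau)_+^3/12,&\tau\ge1.\end{cases}\tag{24}$$

The usual exponentiation of linear response would predict the constant value $e^{-\varepsilon/2}$ for all $\tau\ge2$. The exact amplitude instead decays like $\tau e^{-\varepsilon\tau/2}$.

### 4.2. Local perturbations

A point scatterer that moves during the evolution is described by $T(s)=T_0|v(s)\rangle\langle v(s)|$, with $|1-T_0|\le1$. These matrices do not commute at different times. They satisfy (12) for any path of unit vectors $v(s)$, real for $\beta=1$, so (16) applies.

Suppose that $T(s)$ is supported on $M$ fixed coordinates. Then only $M$ rows of $G$ enter (15), the determinant has size $M$, and the sum stops at $j=M$. For $\beta=2$ and one scatterer of piecewise continuous complex strength $T(s)$, the Gaussian integrals are $\mathbb Ee^{-c|g|^2}=(1+c)^{-1}$ and its derivative. We obtain

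$$f=\frac1{1+\int_0^\tau T}-\iint_{0<s<t<\tau}\frac{(1-t+s)_+\;T(s)T(t)}{\big(1+\int_0^sT+\int_t^\tau T\big)^2}\,ds\,dt .\tag{25}$$

For $\beta=1$, the path that never leaves level $0$ contributes $\det(1+2\int_0^\tau T)^{-1/2}$. For constant $T$, this single contribution is the perturbative formula of [4].

## 5. Comparison with parametric level correlations

Kohler et al. [7] interpreted their relation as a Ward identity. For circular ensembles the invariance behind that identity is exact, which allows a proof at finite $N$.

### 5.1. General perturbation

Let $\{E_a\}$ be an orthonormal basis of the real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices. Let $V=N^{-1}\sqrt{2/\beta}\sum_a\xi_aE_a$, with independent standard normal $\xi_a$. For $W=A_nU\cdots A_1U$, define the cross form factor

$$K(\eta)=\frac1N\,\mathbb E\Big[\operatorname{tr}W\;\overline{\operatorname{tr}(e^{-2\pi i\eta V}U)^n}\Big].$$

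Let $W^{(k)}=M_kU$, $k=1,\dots,n$, be the products obtained by shifting the sequence $A_1,\dots,A_n$ cyclically. Let $f_N^{(k)}$ be their fidelity amplitudes.

Write $U=S'S$ with $S$ Haar unitary, where $S'=S^T$ for $\beta=1$ and $S'=1$ for $\beta=2$. Let $D_a$ be the derivative along $S'e^{i\epsilon E_a}S$. It is generated by left multiplication of $S$, so it can be integrated by parts. We have

$$D_a\operatorname{tr}W=i\sum_k\operatorname{tr}(E_aSM_kS'),\qquad D_a\operatorname{tr}U^n=in\operatorname{tr}(E_aSU^{n-1}S').$$

For $\beta=1$ the matrix $SU^{n-1}S'$ is symmetric. Completeness of the $E_a$ therefore gives, in both classes,

$$\sum_aD_a\operatorname{tr}W\;\overline{D_a\operatorname{tr}U^n}=n\sum_k\operatorname{tr}(U^{-n}W^{(k)}).$$

Averaging and integrating by parts, we find

$$nN\sum_kf_N^{(k)}=-\mathbb E\Big[\operatorname{tr}W\sum_aD_a^2\,\overline{\operatorname{tr}U^n}\Big].\tag{26}$$

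The matrices $SS'$ and $S'S$ are conjugate, by an orthogonal matrix if $\beta=1$, and the law of $V$ is invariant. Hence

$$\mathbb E_V\operatorname{tr}(e^{-2\pi i\eta V}U)^n=\Big(1+\frac{4\pi^2\eta^2}{\beta N^2}\sum_aD_a^2\Big)\operatorname{tr}U^n+O(\eta^4).$$

Comparison with (26) yields

$$\frac1n\sum_{k=1}^nf_N^{(k)}=-\frac{\beta}{4\pi^2\tau^2}\,\frac{\partial K}{\partial(\eta^2)}\bigg|_{\eta=0}.\tag{27}$$

This is our last general result. It is exact at finite $N$ and does not require the $A_k$ to be unitary. For a constant perturbation the left-hand side is $f_N$, so (27) is the relation of [4], extended to non-Hermitian perturbations. For a time-dependent perturbation, the spectral data give the amplitude averaged over the starting point of the cycle.

### 5.2. Constant perturbation

It remains to show that (16) contains the formula of [4]. Let $\beta=1$ and $A_k=A=\operatorname{diag}(1-T_1,\dots,1-T_M,1,\dots,1)$, where the $T_i$ are now fixed numbers with $|1-T_i|\le1$. We show that

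$$f=\int_{\max(0,\tau-1)}^\tau\!dr\int_0^r\!dx\,\frac{(\tau-r)(r+1-\tau)\,P_0}{\sqrt{x^2+2r+1}\,(\tau^2-r^2+x^2)^2}\prod_{i=1}^M\frac{1-T_i(\tau-r)}{\sqrt{1+2T_ir+T_i^2x^2}},\tag{28}$$

with $P_0=2[r^2+(2r+1)\tau-\tau^2-x^2]$. The calculation follows that of the density correlations in the Calogero–Sutherland model [16].

We use four standard properties of the zonal polynomials $J_\mu$ [17]. Below, $(i,k)$ runs over the cells of the partition $\mu$, and $H_{2\mu}$ is the hook product of $2\mu$.

- $\operatorname{tr}U^n=\sum_{|\mu|=n}(2n\vartheta_\mu/H_{2\mu})J_\mu(U)$, with $\vartheta_\mu=\prod_{(i,k)\ne(1,1)}(2k-i-1)$.
- $\mathbb E\,J_\mu\overline{J_\nu}=\delta_{\mu\nu}H_{2\mu}\mathcal N_\mu$, with $\mathcal N_\mu=\prod_{(i,k)}\frac{N+2k-i-1}{N+2k-i}$.
- The average of $J_\mu(AOUO^T)$ over orthogonal $O$ is $J_\mu(A)J_\mu(U)/J_\mu(1)$.
- $-\sum_aD_a^2J_\mu=\epsilon_\mu J_\mu$, with $\epsilon_\mu=\sum_i\mu_i[\mu_i+(N+1-2i)/2]$.

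Equation (26) becomes a sum over partitions of $n$ with at most $N$ rows:

$$f_N=\sum_\mu\rho_\mu\frac{J_\mu(A)}{J_\mu(1)},\qquad\rho_\mu=\frac{4\epsilon_\mu\mathcal N_\mu\vartheta_\mu^2}{NH_{2\mu}}\ge0 .$$

Taking $A=1$ shows that $\sum_\mu\rho_\mu=1$. Since $\vartheta_\mu=0$ when $\mu_3\ge2$, only $\mu=(n)$ and $\mu=(\mu_1,\mu_2,1^{l-2})$ occur. For the latter,

$$\frac{\vartheta_\mu^2}{H_{2\mu}}=\frac{(2\mu_1-2)!!\,(2\mu_2-3)!!}{(2\mu_1-1)!!\,(2\mu_2-2)!!}\cdot\frac{(l-1)(2\mu_1-2\mu_2+1)}{(2\mu_1+l-1)(2\mu_1+l-2)(2\mu_2+l-2)(2\mu_2+l-3)} .$$

Let $2\mu_i/N\to r_i$, and put $r=(r_1+r_2)/2$ and $x^2=r_1r_2$. Then $l/N\to v=\tau-r$ and $\epsilon_\mu/N^2\to P_0/4$. The product $\mathcal N_\mu$ telescopes along columns and tends to $(1-v)/\sqrt{1+2r+x^2}$. By Stirling's formula,

$$N^2\rho_\mu\to\frac{P_0\,v(1-v)(r_1-r_2)}{x\sqrt{1+2r+x^2}\,(r_1+v)^2(r_2+v)^2}.$$

Each partition occupies an area $4/N^2$ in the $(r_1,r_2)$ plane. Furthermore,

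$$(r_1-r_2)\,dr_1dr_2=4x\,dr\,dx,\qquad(r_1+v)(r_2+v)=\tau^2-r^2+x^2 .$$

The weights thus converge pointwise to the density in (28). That density has total mass one [3, 4], so by Scheffé's lemma the convergence holds in $L^1$.

Finally, for two rows with $\mu_i/N\to r_i/2$ and one column with $l/N\to v$, the theorem of Okounkov and Olshanski [18] states that

$$\frac{J_\mu(A)}{J_\mu(1)}\to\prod_{i=1}^M\frac{1-vT_i}{\sqrt{1+r_1T_i}\,\sqrt{1+r_2T_i}},$$

uniformly on the torus $|1-T_i|=1$. By the maximum principle, the same holds for $|1-T_i|\le1$. The ratio is bounded by one, because $J_\mu$ has non-negative coefficients. This proves (28).

## 6. Conclusions

We have obtained the mean fidelity amplitude of a chaotic quantum map under an arbitrary time-dependent perturbation. Equation (11) is exact at finite size, and (15) gives its limit on the scale of the Heisenberg time. Constant perturbations reproduce the formulas of [3, 4]. In the unitary class, a modulated global perturbation leads to the elementary expression (22), and to the sharp limit (23) on what a modulation of zero mean can achieve. The relation (27) to parametric level correlations holds without unitarity of the perturbation and without a limit in $N$.

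The proofs concern circular ensembles. The agreement in the constant case suggests that the same limits hold for Gaussian Hamiltonians, but we have not proved this. We have also not treated the symplectic class, perturbations that break time reversal invariance, or a driven reference evolution.

Equation (24) suggests an experimental test. It requires only one reversal of the perturbation, and beyond twice the Heisenberg time it differs qualitatively from exponentiated linear response.

## References

1. T. Gorin, T. Prosen, T. H. Seligman and M. Žnidarič, Phys. Rep. **435**, 33 (2006).
2. T. Gorin, T. Prosen and T. H. Seligman, New J. Phys. **6**, 20 (2004).
3. H.-J. Stöckmann and R. Schäfer, New J. Phys. **6**, 199 (2004); Phys. Rev. Lett. **94**, 244101 (2005).
4. T. Gorin and P. C. López Vázquez, arXiv:1211.3838.
5. B. Köber et al., Phys. Rev. E **82**, 036207 (2010).
6. J. J. M. Verbaarschot, H. A. Weidenmüller and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985).
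7. H. Kohler, I. E. Smolyarenko, C. Pineda, T. Guhr, F. Leyvraz and T. H. Seligman, Phys. Rev. Lett. **100**, 190404 (2008); see also B. Gutkin et al., arXiv:0911.0823.
8. T. Gorin et al., Phys. Rev. Lett. **96**, 244105 (2006); H. Kohler, T. Nagao and H.-J. Stöckmann, arXiv:1104.1660; H. Kohler and C. Recher, EPL **98**, 10005 (2012).
9. L. Erdős, J. Henheik and O. Kolupaiev, arXiv:2410.08108.
10. M. A. Skvortsov, arXiv:cond-mat/0211200; D. M. Basko, M. A. Skvortsov and V. E. Kravtsov, arXiv:cond-mat/0212032; D. A. Ivanov and M. A. Skvortsov, arXiv:cond-mat/0511030.
11. L. Dabelow and P. Reimann, arXiv:2409.10052.
12. A. Soshnikov, Ann. Probab. **28**, 1353 (2000).
13. N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955); M. L. Mehta, *Random Matrices*, 3rd ed. (Academic Press, 2004).
14. M. R. Zirnbauer, J. Phys. A **29**, 7113 (1996).
15. J. Zakrzewski and D. Delande, Phys. Rev. E **47**, 1650 (1993); F. von Oppen, Phys. Rev. Lett. **73**, 798 (1994).
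16. Z. N. C. Ha, Phys. Rev. Lett. **73**, 1574 (1994); F. Lesage, V. Pasquier and D. Serban, Nucl. Phys. B **435**, 585 (1995).
17. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), chapters VI and VII.
18. A. Okounkov and G. Olshanski, Int. Math. Res. Not. **1998**, 641.
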